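\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Quot}{Quot}
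\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Growth of the essential dimension of modules]{On the growth of the essential dimension of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $r_A(n)$ be the essential dimension of the modules of dimension at most $n$ over a finitely generated
  algebra $A$. Scavia posed the problem of whether $r_A(n)/n^2$ converges for wild $A$, and whether $r_A(n)/n$
  converges for tame $A$. We prove that the first limit exists for every finite-dimensional algebra over every
  field, and more generally for every algebra that is finite over a finitely generated central subalgebra.
  The main tool is an inequality for the dimensions of coordinate sections of torus-stable varieties.
  The second limit exists if the base field is algebraically closed. We show by examples that,
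  for arbitrary finitely generated algebras, neither limit need exist.
\end{abstract}

\maketitle

\section{Introduction}
Essential dimension, which goes back to Buhler and Reichstein \cite{br}, counts the independent
parameters that are required to write down an algebraic object. For modules over an algebra, it has been
investigated by Karpenko, Pevtsova and Reichstein \cite{kr}, by Benson and Reichstein \cite{ber}, and by
Scavia \cite{scavia}.

Let $A$ be a finitely generated algebra over a field $k$. Given a field $K \supseteq k$ and a finite-dimensional
module $M$ over $A_K := A \otimes_k K$, one writes $\ed_k(M)$ for the least transcendence degree over $k$ of an
intermediate field to which $M$ descends. Put
\begin{equation*}
  r_A(n) := \max \{ \ed_k(M) : K \supseteq k,\ \dim_K M \leq n \}.
\end{equation*}
Scavia \cite[Theorem 1.1]{scavia} has shown that this function detects the representation type of a
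finite-dimensional algebra over an algebraically closed field. It vanishes in finite type, has linear order of
growth in tame type, and has quadratic order of growth in wild type. As finer invariants, he proposed the
leading coefficients
\begin{equation*}
  a_1(A) := \lim_{n \to \infty} \frac{r_A(n)}{n} \qquad\text{and}\qquad
  a_2(A) := \lim_{n \to \infty} \frac{r_A(n)}{n^2}
\end{equation*}
for $A_{\bar k}$ tame and wild, respectively. He computed them for path algebras of quivers
\cite[Theorem 1.2]{scavia}, and stated their existence for other algebras as an open problem
\cite[\S 1]{scavia}. His computation of $a_2$ depends on the smoothness of the stack of quiver
representations, which is lost in the presence of relations.

This article answers Scavia's question. Our main result, Theorem \ref{thm:main}, says that $r_A(n)/n^2$
converges whenever $A$ is a finite module over a finitely generated central subalgebra. The field $k$ is
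arbitrary here. The theorem covers all finite-dimensional algebras, such as modular group algebras of finite
groups, and all finitely generated commutative algebras. The limit is upper semicontinuous on the variety of
algebras of a given dimension. For tame algebras over algebraically closed fields, Proposition \ref{prop:tame}
determines $r_A(n)$ exactly, so that $a_1(A)$ exists as well.

Some hypotheses are necessary for both limits. Propositions \ref{prop:ex_wild} and \ref{prop:ex_tame} give
finitely generated algebras for which $a_2(A)$ and $a_1(A)$, respectively, do not exist. Thus the question in
its full generality has a negative answer. We do not decide two intermediate cases: $a_2$ for all finitely
presented algebras, and $a_1$ for finite-dimensional algebras over fields that are not algebraically closed.

The passage from essential dimension to geometry uses the method of Biswas, Dhillon and Hoffmann \cite{bdh},
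which Scavia adapted to modules. It bounds the essential dimension of an object over its field of moduli by means
of endomorphism algebras, and it counts moduli by means of pairs consisting of an object and an endomorphism.
In our setting, such pairs are $A[t]$-modules. Up to an error of at most $n$, the number $r_A(n)$ is the
dimension of the stack of $A[t]$-modules of dimension at most $n$.

We prove that such dimensions have a leading coefficient without computing them. Direct sums are of no use for
this, since their number of parameters grows only linearly in the number of summands. We go in the opposite
direction, and produce large families of small modules from large families of big ones by deleting generators at
random. Theorem \ref{thm:deletion} controls the loss of dimension in each step. It comes from the fact that
a certain multidegree is a nonzero polynomial which is invariant under translations.

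The paper is organized as follows. Section \ref{sec:torus} proves the deletion inequality, and Section
\ref{sec:quot} applies it to Quot schemes over finite-dimensional algebras. Section \ref{sec:central} extends the
outcome to algebras with central variables, by truncating Jordan blocks. Section \ref{sec:fields} collects what we
need about fields of moduli. Section \ref{sec:examples} constructs the two counterexamples, and Section
\ref{sec:limits} contains the existence results for $a_1$ and $a_2$.

\section{Subvarieties Stable under a Torus} \label{sec:torus}
In Sections \ref{sec:torus}--\ref{sec:central}, the field $k$ is algebraically closed, of any characteristic.
Varieties may be reducible, and the empty variety has dimension $-\infty$.

We begin with an inequality that is classical in the theory of covariants of binary forms.
\begin{lemma} \label{lem:sl2}
  Let $0 \neq P \in \bbQ[t_1, \ldots, t_m]$ be homogeneous of degree $g$, and let $\lambda_u$ be its degree in
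  $t_u$. If $P$ is a polynomial in the differences $t_j - t_i$, then
  \begin{equation*}
    \lambda_1 + \cdots + \lambda_m \geq 2g.
  \end{equation*}
\end{lemma}
\begin{proof}
  Consider the finite-dimensional space of polynomials that have degree at most $\lambda_u$ in $t_u$ for each $u$.
  Writing $\partial_u$ for $\partial/\partial t_u$, the operators
  \begin{equation*}
    E = \sum_u (t_u^2 \partial_u - \lambda_u t_u), \qquad F = - \sum_u \partial_u, \qquad
    H = \sum_u (2 t_u \partial_u - \lambda_u)
  \end{equation*}
  make it a representation of $\mathfrak{sl}_2(\bbQ)$. We have $FP = 0$ and $HP = (2g - \sum_u \lambda_u) P$.
  A lowest weight in a finite-dimensional representation is never positive.
\end{proof}

Now let $m \geq 2$, and let finite-dimensional vector spaces $V_{ij}$ be given for $1 \leq i < j \leq m$.
We let $(\tau_1, \ldots, \tau_m) \in \Gm^m$ act on $V_{ij}$ by the scalar $\tau_i/\tau_j$, and put
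\begin{equation*}
  V := \bigoplus_{i < j} V_{ij} \qquad\text{and}\qquad
  V^{(u)} := \bigoplus_{i < j,\ u \notin \{i, j\}} V_{ij} \subseteq V.
\end{equation*}
The polynomial ring $S := k[V]$ is $\bbZ^m$-graded, the coordinates on $V_{ij}$ having degree
$\epsilon_j - \epsilon_i$. All these degrees are positive under the linear form $\epsilon_i \mapsto i$.
So every finitely generated graded $S$-module $M$ has a Hilbert series. Its numerator
\begin{equation*}
  \calK_S(M) := \Big( \sum_{w \in \bbZ^m} \dim_k(M_w) z^w \Big) \prod_x (1 - z^{\deg x}),
\end{equation*}
where $x$ runs over the variables of $S$, is a Laurent polynomial in $z_1, \ldots, z_m$. We regard it
as an element of $\bbQ[[t_1, \ldots, t_m]]$ by putting $z_i = \exp(t_i)$.
The next lemma is the well-known positivity of multidegrees; see \cite[Chapter 8]{ms}.
\begin{lemma} \label{lem:multidegree}
  Suppose that $M \neq 0$, and that its support has codimension $g$ in $V$. Then the power series $\calK_S(M)$ has
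  order exactly $g$, and its homogeneous part of degree $g$ is a polynomial in the differences $t_j - t_i$.
\end{lemma}
\begin{proof}
  A Gr\"obner degeneration replaces $M$ by a direct sum of shifted quotients of $S$ by monomial ideals.
  It changes neither the Hilbert series nor $g$. The new module has a finite filtration whose factors are shifts of
  modules $S/(J_{\nu})$, for sets of variables $J_{\nu}$ with $\min_{\nu} |J_{\nu}| = g$. Hence
  \begin{equation*}
    \calK_S(M) = \sum_{\nu} z^{w_{\nu}} \prod_{x \in J_{\nu}} (1 - z^{\deg x}).
  \end{equation*}
  There are no terms of degree less than $g$. Up to the sign $(-1)^g$, the part of degree $g$ is a nonempty sum of
  products of linear forms $t_j - t_i$ with $i < j$. This sum is positive at the point $(1, 2, \ldots, m)$.
\end{proof}

\begin{theorem} \label{thm:deletion}
  Every nonempty closed $\Gm^m$-stable subvariety $X \subseteq V$ satisfies
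  \begin{equation*}
    \sum_{u=1}^m \dim (X \cap V^{(u)}) \geq (m-2) \dim X.
  \end{equation*}
\end{theorem}
\begin{proof}
  A suitable one-parameter subgroup contracts $V$ to the origin, so $0 \in X$. Let $g$ be the codimension of $X$ in
  $V$, and let $g_u$ be that of $X \cap V^{(u)}$ in $V^{(u)}$. Let $P \neq 0$ be the part of degree $g$ in
  $\calK_S(k[X])$, and let $\lambda_u$ be its degree in $t_u$. We claim that
  \begin{equation} \label{eq:g_u}
    g_u \leq g - \lambda_u.
  \end{equation}

  Put $S' := k[V^{(u)}]$. The Koszul resolution of $S'$ over $S$ shows that
  \begin{equation*}
    \calK_S(k[X]) = \sum_p (-1)^p \calK_{S'} \big( \Tor_p^S(k[X], S') \big).
  \end{equation*}
  Each module on the right is finitely generated over $S'$, and supported on $X \cap V^{(u)}$.
  The degrees of the variables of $S'$ do not involve $\epsilon_u$. So each of these modules is a finite direct sum of
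  submodules $N$ on which the $u$-th coordinate of the degree has a constant value $w$.
  For such an $N$, the series $\calK_{S'}(N)$ is $\exp(w t_u)$ times a power series in the $t_i$ with $i \neq u$.
  The latter has order at least $g_u$, by Lemma \ref{lem:multidegree} applied to $V^{(u)}$.

  Consequently, every monomial in $\calK_S(k[X])$ has total degree at least $g_u$ in the variables other than $t_u$.
  Applying this to a monomial of $P$ divisible by $t_u^{\lambda_u}$, we obtain \eqref{eq:g_u}.

  Summing \eqref{eq:g_u} over $u$ and using Lemma \ref{lem:sl2}, we get $\sum_u g_u \leq (m-2) g$.
  The theorem follows, because $\sum_u \dim V^{(u)} = (m-2) \dim V$.
\end{proof}

\section{Quot Schemes over Finite-Dimensional Algebras} \label{sec:quot}
Algebras are associative and unital. From now on, modules are left modules, and they are finite-dimensional over the
field in question unless the context says otherwise.

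For a finitely generated $k$-algebra $B$, let $\Rep_B(n)$ be the affine variety of algebra homomorphisms
$B \to \Mat_n(k)$. In particular, $\Rep_B(0)$ is a point. The induction in the next section requires us to treat many
algebras at once.
\begin{definition}
  Let $\calF$ be a nonempty set of $k$-algebras, each of which can be generated by $s$ elements. We put
  \begin{align*}
    e_{\calF}(n) & := \max \{ \dim \Rep_B(m) : B \in \calF,\ 0 \leq m \leq n \},\\
    \sigma_{\calF}(n) & := \max \{ \dim \Rep_B(m) - m^2 : B \in \calF,\ 0 \leq m \leq n \}.
  \end{align*}
  If $\calF = \{B\}$, we write $e_B$ and $\sigma_B$.
\end{definition}
Both functions are nondecreasing, with values between $0$ and $s n^2$.
For the rest of this section, all algebras in $\calF$ have dimension at most $b$, where $b \geq 1$, and
$e := e_{\calF}$.
\begin{lemma} \label{lem:lipschitz}
  We have $e(n) \leq e(n-1) + 2 b^2 n$ for all $n \geq 1$.
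\end{lemma}
\begin{proof}
  Let $B \in \calF$. Every $n$-dimensional $B$-module has a maximal submodule, of some codimension $c$ with
  $1 \leq c \leq b$. Let $Y_c \subseteq \Rep_B(n)$ consist of the module structures that preserve
  $k^{n-c} \subset k^n$. The fibers of the restriction map $Y_c \to \Rep_B(n-c)$ have dimension at most $bcn$, as
  only $c$ columns remain to be chosen for each basis element of $B$. Therefore
  \begin{equation*}
    \dim (\GL_n \cdot Y_c) \leq e(n-1) + bcn + c(n-c) \leq e(n-1) + 2b^2 n. \qedhere
  \end{equation*}
\end{proof}

For $B \in \calF$, let $\Quot_B(m, n)$ be the projective variety of submodules of codimension $n$ in $B^m$.
\begin{lemma} \label{lem:quot}
  We have $\dim \Quot_B(m, n) \leq \dim \Rep_B(n) + mn - n^2$, with equality if $m \geq n$.
\end{lemma}
\begin{proof}
  The module structures on $k^n$ together with $m$ generators form an open subset of $\Rep_B(n) \times (k^n)^m$.
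  It is dense if $m \geq n$. Taking the kernel of $B^m \to k^n$ defines a surjective morphism from it to
  $\Quot_B(m, n)$, whose fibers are free $\GL_n$-orbits.
\end{proof}

We use the attracting sets for the action of $\Gm^m$ on $B^m$, in the manner of Bia\l ynicki-Birula \cite{bb}.
Since the Quot scheme may be singular, we describe them directly. Let $B^j \subseteq B^m$ be the sum of the first $j$
summands. For a subspace $U \subseteq B^m$, let $\gr_j U \subseteq B$ be the projection of $U \cap B^j$ to the
$j$-th summand. Given a sequence $I = (I_1, \ldots, I_m)$ of left ideals in $B$, we put
\begin{equation*}
  X(I) := \{ \text{submodules } U \subseteq B^m \text{ with } \gr_j U = I_j \text{ for all } j \}.
\end{equation*}
This is a locally closed subvariety of $\Quot_B(m, n(I))$, where $n(I) := \sum_j \dim B/I_j$.
For a subset $J \subseteq \{1, \ldots, m\}$, let $I_J$ be the subsequence of $I$ indexed by $J$.
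\begin{proposition} \label{prop:average}
  Let $2 \leq \ell \leq m$. The mean of $\dim X(I_J)$ over all subsets $J$ with $\ell$ elements is at least
  \begin{equation*}
    \frac{\ell(\ell-1)}{m(m-1)} \dim X(I).
  \end{equation*}
\end{proposition}
\begin{proof}
  Choose vector space decompositions $B = I_j \oplus C_j$. The subspaces $U \subseteq B^m$ with $\gr_j U = I_j$
  for all $j$ are precisely the graphs of the linear maps $\bigoplus_j I_j \to \bigoplus_i C_i$ that lie in
  \begin{equation*}
    V := \bigoplus_{i < j} \Hom_k(I_j, C_i).
  \end{equation*}
  This identifies $X(I)$ with a closed subvariety of $V$ containing $0$. The torus $\Gm^m$ acts on $B^m$ by module
  automorphisms, so it preserves $X(I)$. Its action on $V$ is the one in Section \ref{sec:torus}.

  The points of $V^{(u)}$ are the subspaces of the form $U' \oplus I_u$, where $U'$ lies in the sum of the other $m-1$
  copies of $B$. Such a subspace is a submodule if and only if $U'$ is. Hence
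  \begin{equation*}
    X(I) \cap V^{(u)} \cong X(I_{\{1, \ldots, m\} \setminus \{u\}}).
  \end{equation*}
  The same applies to each subsequence $I_J$. So Theorem \ref{thm:deletion} gives
  \begin{equation*}
    \sum_{u \in J} \dim X(I_{J \setminus \{u\}}) \geq (|J| - 2) \dim X(I_J).
  \end{equation*}
  Let $x_{\ell}$ denote the mean in question. Averaging over $J$, we get $\ell x_{\ell-1} \geq (\ell-2) x_{\ell}$.
  Thus $x_{\ell}/(\ell(\ell-1))$ is a nonincreasing function of $\ell \geq 2$.
\end{proof}
The last step is the averaging argument by which Katona, Nemetz and Simonovits \cite{kns} proved the existence of
Tur\'an densities.

\begin{theorem} \label{thm:findim}
  Let $\calF$ be a nonempty set of $k$-algebras of dimension at most $b$.
  Then $e_{\calF}(n)/n^2$ converges, and its limit is
  \begin{equation} \label{eq:gamma}
    \gamma(\calF) := \inf_{\ell \geq 2} \frac{e_{\calF}(\ell) + 2 b^4 \ell^{3/2}}{\ell(\ell-1)}.
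  \end{equation}
\end{theorem}
\begin{proof}
  Let $\beta_{\ell}$ denote the quotient in \eqref{eq:gamma}. Let $N \geq \ell \geq 2$ and $B \in \calF$ be given with
  $\Rep_B(N) \neq \emptyset$. By Lemma \ref{lem:quot}, this variety has the same dimension as $\Quot_B(N, N)$.
  We stratify the latter by the dimensions of the $\gr_j U$. Each stratum maps to a product of $N$ Grassmannians of
  subspaces in $B$, and the nonempty fibers are varieties $X(I)$. So there is a sequence $I = (I_1, \ldots, I_N)$
  with $n(I) = N$ and
  \begin{equation} \label{eq:big}
    \dim X(I) \geq \dim \Rep_B(N) - b^2 N.
  \end{equation}

  Put $n_j := \dim B/I_j$. These are integers between $0$ and $b$ with sum $N$. So $Q := \sum_j n_j^2$ lies between $N$
  and $bN$. Choose an $\ell$-element subset $J$ uniformly at random, and put $\nu := n(I_J) = \sum_{j \in J} n_j$.
  Writing $\mathbb{E}$ for the expected value, we have $\mathbb{E} \nu = \ell$ and
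  \begin{equation*}
    \mathbb{E} \nu^2 = \ell \frac{Q}{N} + \ell(\ell-1) \frac{N^2 - Q}{N(N-1)} \leq b \ell + \ell^2.
  \end{equation*}
  Hence $\mathbb{E} |\nu - \ell| \leq \sqrt{b \ell}$. Since $\nu \leq b \ell$, Lemma \ref{lem:lipschitz} yields
  \begin{equation*}
    \mathbb{E}\, e(\nu) \leq e(\ell) + 2 b^3 \ell\, \mathbb{E} |\nu - \ell| \leq e(\ell) + 2 b^4 \ell^{3/2}.
  \end{equation*}
  As $X(I_J)$ lies in $\Quot_B(\ell, \nu)$, Lemma \ref{lem:quot} bounds its dimension by
  $e(\nu) + \ell \nu - \nu^2$. Moreover $\mathbb{E}(\ell \nu - \nu^2) = (\mathbb{E} \nu)^2 - \mathbb{E} \nu^2 \leq 0$.
  We conclude that
  \begin{equation*}
    \mathbb{E} \dim X(I_J) \leq \ell(\ell-1) \beta_{\ell}.
  \end{equation*}
  Comparing this with Proposition \ref{prop:average} and \eqref{eq:big}, we find
  \begin{equation*}
    \dim \Rep_B(N) \leq \beta_{\ell} N^2 + b^2 N.
  \end{equation*}
  This holds for all $B \in \calF$ and all $N \geq \ell$. Therefore
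  \begin{equation*}
    \limsup_{N \to \infty} \frac{e(N)}{N^2} \leq \inf_{\ell} \beta_{\ell}
      \leq \liminf_{\ell \to \infty} \beta_{\ell} = \liminf_{\ell \to \infty} \frac{e(\ell)}{\ell^2}. \qedhere
  \end{equation*}
\end{proof}

\begin{corollary} \label{cor:sigma}
  In this situation, $\sigma_{\calF}(n)/n^2$ converges to $\max(0, \gamma(\calF) - 1)$.
\end{corollary}
\begin{proof}
  We have $\sigma_{\calF}(n) = \max_{0 \leq m \leq n} (e_{\calF}(m) - m^2)$.
\end{proof}

\begin{example}
  Let $G$ be a finite group, whose order may be divisible by the characteristic of $k$. Adding trivial summands shows
  $e_{kG}(n) = \dim \Hom(G, \GL_n)$. So $\dim \Hom(G, \GL_n)/n^2$ converges.
\end{example}

\section{Algebras with Central Variables} \label{sec:central}
Let $C$ be a $k$-algebra generated by $s$ elements, and let $z \in C$ be central. We denote by
$\Rep_C(n)_z \subseteq \Rep_C(n)$ the closed subvariety where $z$ acts nilpotently.
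As in \cite[\S 6]{bdh}, we use the images of the powers of this nilpotent endomorphism.
They show that long Jordan blocks contribute few moduli.
\begin{lemma} \label{lem:truncate}
  For every integer $q \geq 1$, we have
  \begin{equation*}
    \dim \Rep_C(n)_z - n^2 \leq \sigma_{C/(z^q)}(n) + s n^2/q.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $W$ be an $n$-dimensional $k[t]$-module on which $t$ is nilpotent. Let $H(W)$ be the variety of $C$-module
  structures on $W$ for which $z$ acts as $t$. The locus in $\Rep_C(n)$ where $z$ has the Jordan type of $W$ has
  dimension $n^2 + \delta(W)$, with
  \begin{equation*}
    \delta(W) := \dim H(W) - \dim \End_{k[t]}(W).
  \end{equation*}
  There are finitely many Jordan types, so it suffices to bound $\delta(W)$.

  Put $\overline{W} := W/t^q W$. Since $z$ is central, $t^q W$ is a submodule for each structure in $H(W)$.
  Thus we get a morphism $H(W) \to H(\overline{W})$. If two structures have the same image, then the two
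  actions of each generator of $C$ differ by an element of $\Hom_{k[t]}(W, t^q W)$. The module $t^q W$ is a sum of at
  most $n/q$ cyclic modules, and the space of homomorphisms from $W$ to any one of them has dimension at most $n$.
  Hence
  \begin{equation*}
    \dim H(W) \leq \dim H(\overline{W}) + s n^2/q.
  \end{equation*}
  With $\rho_i := \dim t^{i-1} W/t^i W$, we also have
  \begin{equation*}
    \dim \End_{k[t]}(W) = \sum_{i \geq 1} \rho_i^2 \geq \sum_{i=1}^q \rho_i^2 = \dim \End_{k[t]}(\overline{W}).
  \end{equation*}
  So $\delta(W) \leq \delta(\overline{W}) + s n^2/q$. Finally, $\delta(\overline{W}) \leq \sigma_{C/(z^q)}(n)$,
  because $t^q$ kills $\overline{W}$ and $\dim \overline{W} \leq n$.
\end{proof}

We say that an algebra has \emph{type $(b, r)$} if it contains central elements $z_1, \ldots, z_r$ such that it is
generated by $b$ elements as a module over $k[z_1, \ldots, z_r]$.
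\begin{theorem} \label{thm:central}
  If $\calF$ is a nonempty set of $k$-algebras of a fixed type $(b, r)$, then $\sigma_{\calF}(n)/n^2$ converges.
\end{theorem}
\begin{proof}
  We use induction on $r$, for all $b$ at once. The case $r = 0$ is Corollary \ref{cor:sigma}. Let $r \geq 1$.
  Each $C \in \calF$ is generated as an algebra by $s := b + r$ elements. We choose central elements as in the
  definition, and denote the last one by $z_C$. The set
  \begin{equation*}
    \calF_q := \{ C/((z_C - \lambda)^q) : C \in \calF,\ \lambda \in k \}
  \end{equation*}
  consists of algebras of type $(bq, r-1)$. So $c_q := \lim_n \sigma_{\calF_q}(n)/n^2 \geq 0$ exists.
  As $q$ is arbitrary, it suffices to prove
  \begin{equation} \label{eq:sandwich}
    c_q \leq \liminf_{n \to \infty} \frac{\sigma_{\calF}(n)}{n^2}
      \leq \limsup_{n \to \infty} \frac{\sigma_{\calF}(n)}{n^2} \leq c_q + \frac{s}{q}.
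  \end{equation}
  The first inequality holds because $\sigma_{\calF_q} \leq \sigma_{\calF}$.

  For the last one, let $\varepsilon > 0$, and choose $L \geq 0$ such that
  $\sigma_{\calF_q}(m) \leq (c_q + \varepsilon) m^2 + Lm$ for all $m$. Let $C \in \calF$ and $m \leq n$.
  The characteristic polynomial of $z_C$ defines a morphism $\Rep_C(m) \to \mathbb{A}^m$. Let $Y$ be its fiber over
  $\prod_j (x - \lambda_j)^{m_j}$, where the $\lambda_j$ are distinct. The generalized eigenspaces of $z_C$ are
  submodules, so $Y$ is the image of
  \begin{equation*}
    \GL_m \times^{\prod_j \GL_{m_j}} \prod_j \Rep_C(m_j)_{z_C - \lambda_j}.
  \end{equation*}
  Using Lemma \ref{lem:truncate}, we obtain
  \begin{equation*}
    \dim Y - m^2 \leq \sum_j \big( \sigma_{\calF_q}(m_j) + s m_j^2/q \big) \leq (c_q + \varepsilon + s/q) n^2 + Ln.
  \end{equation*}
  Hence $\sigma_{\calF}(n) \leq (c_q + \varepsilon + s/q) n^2 + (L+1) n$, and \eqref{eq:sandwich} follows.
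\end{proof}

\section{Fields of Moduli for Modules} \label{sec:fields}
Now let $k$ be any field, and let $A$ be a finitely generated $k$-algebra. We view $\Rep_A(m)$ as a $k$-scheme of
finite type, and define $\sigma_A$ as before. This function does not change under extension of $k$.

An $m$-dimensional $A_K$-module $M$ gives a point of the stack $[\Rep_A(m)/\GL_m]$. The residue field
$k(M) \subseteq K$ of that point is the \emph{field of moduli} of $M$. It lies in every field of definition of $M$,
and it is unaffected by enlarging $K$.

The following statements are due to Biswas, Dhillon and Hoffmann in the case of sheaves
\cite[Theorem 5.3, Corollaries 5.4 and 5.5]{bdh}. The version for modules is
\cite[Lemma 4.1, Theorem 4.4, Lemma 4.8]{scavia}. A projective module is said to have rank $1/c$ if the direct sum of
$cj$ copies of it is free of rank $j$, for some $j \geq 1$.
\begin{theorem}[Biswas, Dhillon, Hoffmann; Scavia] \label{thm:bdh}
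  Let $M \neq 0$ be an $A_K$-module, and put $F := k(M)$.
  \begin{itemize}
   \item[i)] We have $\trdeg_k F \leq \ed_k(M) \leq \trdeg_k F + \dim_K M - 1$.
   \item[ii)] There are an $A_F$-module $V$ and an integer $c \geq 1$ with the following property. For every field
    $L \supseteq F$, the objects over $L$ in the residue gerbe of $M$ correspond to the projective right modules of
    rank $1/c$ over $\End(V) \otimes_F L$. Any two such objects are isomorphic.
  \end{itemize}
\end{theorem}
The next corollary is the argument of \cite[Corollary 5.6]{bdh} and \cite[Corollary 4.6]{scavia}.
\begin{corollary} \label{cor:descent}
  Suppose that $\End(E)/\rad \End(E)$ is commutative for every indecomposable $A_{k(M)}$-module $E$.
  Then $M$ is defined over $k(M)$.
\end{corollary}
\begin{proof}
  With $V$ and $c$ as above, $\End(V)/\rad \End(V)$ is a product of matrix algebras $\Mat_{n_i}(L_i)$ over fields $L_i$.
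  Since a projective module of rank $1/c$ exists after extension to $K$, the number $c$ divides each $n_i$.
  Lifting idempotents, we get such a module over $\End(V)$ itself. The corresponding $A_{k(M)}$-module becomes
  isomorphic to $M$ over $K$.
\end{proof}

\begin{proposition} \label{prop:compare}
  Let $A[t]$ be the polynomial algebra over $A$ in a central variable. Then $\sigma_{A[t]}(n)$ is the maximum of
  $\trdeg_k k(M)$ over all fields $K \supseteq k$ and all $A_K$-modules $M$ of dimension at most $n$. In particular,
  \begin{equation*}
    \sigma_{A[t]}(n) \leq r_A(n) \leq \sigma_{A[t]}(n) + n.
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $Y_j \subseteq \Rep_A(m)$ be the locally closed set of modules whose endomorphism algebra has dimension $j$.
  These algebras are the fibers of the forgetful morphism $\Rep_{A[t]}(m) \to \Rep_A(m)$. Hence
  \begin{equation} \label{eq:inertia}
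    \dim \Rep_{A[t]}(m) - m^2 = \max_j \big( \dim Y_j - (m^2 - j) \big).
  \end{equation}
  The $\GL_m$-orbits in $Y_j$ have dimension $m^2 - j$. If $M \in Y_j(K)$, and $Z \subseteq Y_j$ is the smallest
  closed $\GL_m$-stable $k$-subvariety with $M \in Z(K)$, then
  \begin{equation*}
    \trdeg_k k(M) = \dim Z - (m^2 - j).
  \end{equation*}
  Each irreducible component of $Y_j$ occurs as such a $Z$, for the module given by its generic point.
  This proves the first assertion. The second follows from Theorem \ref{thm:bdh}.i).
\end{proof}

\section{Algebras with Oscillating Essential Dimension} \label{sec:examples}
We use the definitions of tame and wild in \cite[\S 3]{scavia}. Both of the following algebras are built from a
product of algebras indexed by the sparse set
\begin{equation*}
  \calS := \{4, 4^2, 4^3, \ldots\}.
\end{equation*}

\begin{proposition} \label{prop:ex_wild}
  Over every field $k$ of characteristic zero, there is a finitely generated algebra $A$ such that $A_{\bar k}$ is wild
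  and
  \begin{equation*}
    \liminf_{n \to \infty} \frac{r_A(n)}{n^2} \leq \frac{5}{8} < 1 \leq \limsup_{n \to \infty} \frac{r_A(n)}{n^2}.
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $R_n$ be the polynomial ring over $k$ in $n^2$ variables $x_{ij}$. Let $A$ be the subalgebra of
  $\prod_{n \in \calS} \Mat_n(R_n)$ generated by the four elements with components
  \begin{equation*}
    S = \sum_{i<n} E_{i+1, i}, \quad T = \sum_{i<n} E_{i, i+1}, \quad H = \sum_{i \leq n} i E_{ii}, \quad X = (x_{ij}).
  \end{equation*}
  It surjects onto each factor. The element $(1 - TS) S^{n-1} (1 - ST)$ has component $E_{n1}$ in the factor with index
  $n$, and its other components vanish. So $A$ contains the ideal
  $I := \bigoplus_{n \in \calS} \Mat_n(R_n)$.

  Let $M$ be an $A_K$-module of dimension at most $N$. The relation $HS - SH = S$ implies that $S^N$ kills $M$,
  as the characteristic is zero. So the element
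  \begin{equation*}
    (1 - S^N T^N)(1 - T^N S^N)
  \end{equation*}
  acts as the identity on $M$. Its components vanish for $n \geq 2N$, so it lies in $I$. It follows that
  \begin{equation*}
    M \cong \bigoplus_{\nu \in \calS} K^{\nu} \otimes_K W_{\nu}
  \end{equation*}
  for modules $W_{\nu}$ over $R_{\nu} \otimes_k K$, whose dimensions $m_{\nu}$ satisfy $\sum_{\nu} \nu m_{\nu} \leq N$.

  The module $W_{\nu}$ is given by $\nu^2$ commuting matrices, which we group into $\nu^2/2$ pairs. The variety of
  commuting pairs of $m \times m$ matrices has dimension $m^2 + m$ by \cite{mt}. If $N = 4n - 1$ with $n \in \calS$,
  then only indices $\nu \leq n$ occur, and so
  \begin{equation*}
    \ed_k(M) \leq \sum_{\nu} \frac{\nu^2}{2} (m_{\nu}^2 + m_{\nu}) \leq \frac{N^2}{2} + \frac{nN}{2}.
  \end{equation*}
  This gives the bound $5/8$.

  On the other hand, let $K := \Frac R_n$ for $n \in \calS$, and consider the $A_K$-module $K^n$. Each $x_{ij}$ is the
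  trace of an element of $A$ on it, and hence lies in every field of definition. So $r_A(n) \geq n^2$.

  Finally, $A_{\bar k}$ is wild because it surjects onto $\Mat_4(\bar k[x, y, z]/(x, y, z)^2)$.
\end{proof}

For the second example, we use Karpenko's incompressibility theorem \cite[Theorem 4.3]{karpenko} in the following
form. Let $\Delta$ be a central division algebra over $k$ whose degree $\delta$ is a prime power, and let $K$ be the
function field of its Severi-Brauer variety. Then every intermediate field of $K/k$ that splits $\Delta$ has
transcendence degree $\delta - 1$ over $k$.

\begin{lemma} \label{lem:pairs}
  Let $g_1, h_1, \ldots, g_r, h_r$ be invertible operators on a nonzero finite-dimensional vector space in characteristic
  zero. Suppose that $g_i h_i = - h_i g_i$ for each $i$, and that operators with different indices commute. Then the
  space has dimension at least $2^r$.
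\end{lemma}
\begin{proof}
  Over an algebraic closure, choose a common eigenvector of the $g_i$. Its images under the $2^r$ products of distinct
  $h_i$ are common eigenvectors with pairwise different systems of eigenvalues.
\end{proof}

\begin{proposition} \label{prop:ex_tame}
  There are a field $k$ and a finitely generated $k$-algebra $A$ such that $A_{\bar k}$ is tame and
  \begin{equation*}
    \liminf_{n \to \infty} \frac{r_A(n)}{n} \leq \frac{1}{2} < 1 \leq \limsup_{n \to \infty} \frac{r_A(n)}{n}.
  \end{equation*}
\end{proposition}
\begin{proof}
  For $n \in \calS$, let $\Lambda_n$ be the $\bbC$-algebra with invertible generators $y$ and $g_i, h_i$ for
  $i \in \bbZ/n$, subject to the relations in Lemma \ref{lem:pairs} and to
  \begin{equation*}
    y g_i y^{-1} = g_{i+1}, \qquad y h_i y^{-1} = h_{i+1}.
  \end{equation*}
  It is an iterated skew Laurent polynomial ring, hence a domain. It has rank $4^n n^2$ over its central subring
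  $\bbC[g_i^{\pm 2}, h_i^{\pm 2}]^{\bbZ/n}[y^{\pm n}]$. Inverting the nonzero elements of this subring, we obtain a
  division algebra $D_n$. Let $k_n$ be its center, and $\delta_n$ its degree. Then $\delta_n^2$ divides $4^n n^2$, so
  $\delta_n$ is a power of $2$. Together with Lemma \ref{lem:pairs}, this gives
  \begin{equation} \label{eq:delta}
    2^n \leq \delta_n \leq n 2^n.
  \end{equation}

  As $\bbC$ is algebraically closed, the tensor product over $\bbC$ of a domain and a commutative domain is a domain.
  So we can form the fraction field $k$ of the tensor product of all the $k_n$, and
  $\Delta_n := D_n \otimes_{k_n} k$ is a central division algebra of degree $\delta_n$ over $k$.

  Let $A_0$ be the $k$-subalgebra of $\prod_{n \in \calS} \Delta_n$ generated by the three elements with components
  $g_0$, $h_0$, $y$, and their inverses. It surjects onto each factor. We define $g_i, h_i \in A_0$ for all
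  $i \in \bbZ$ by conjugating with $y^i$. The $n$-th component of the commutator $[g_i, h_j]$ is nonzero if and only if
  $n$ divides $i - j$. In particular, the last nonzero component of $[g_0, h_n]$ has index $n$, for $n \in \calS$.
  By induction on $n$, the algebra $A_0$ therefore contains the ideal $I := \bigoplus_n \Delta_n$.

  Modulo $I$, the relations in Lemma \ref{lem:pairs} hold for every $r$. So no nonzero finite-dimensional module, over
  any extension of $k$, is killed by $I$. Using the central idempotents in $I$, we see that every such module is a finite
  direct sum of modules over the $\Delta_n$. We put
  \begin{equation*}
    A := A_0 \times \Mat_2(k[t]).
  \end{equation*}
  The indecomposable $A_{\bar k}$-modules are one simple module of each dimension $\delta_n$, and the modules given by
  Jordan blocks for $t$. Hence $A_{\bar k}$ is tame.

  Over the function field of the Severi-Brauer variety of $\Delta_n$, there is a $\Delta_n$-module of dimension
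  $\delta_n$. Each of its fields of definition splits $\Delta_n$. So Karpenko's theorem gives
  $r_A(\delta_n) \geq \delta_n - 1$.

  Now let $N := \delta_{4n} - 1$ with $n \in \calS$. By \eqref{eq:delta}, an $A_K$-module of dimension at most $N$
  involves only the $\Delta_{\nu}$ with $\nu \leq n$. A module over $\Delta_{\nu} \otimes_k K$ is a sum of copies of the
  left ideal generated by one idempotent, so its essential dimension is at most $\delta_{\nu}^2$. By the rational
  canonical form, the summand belonging to $\Mat_2(k[t])$ has essential dimension at most $N/2$. Thus
  \begin{equation*}
    r_A(N) \leq N/2 + n^3 4^n, \qquad\text{whereas}\qquad N \geq 16^n - 1. \qedhere
  \end{equation*}
\end{proof}

\section{Essential Dimension of Modules over Tame and Wild Algebras} \label{sec:limits}
We first treat the tame case. The following formula is known for path algebras, over any field, by
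\cite[Theorem 1.2(b)]{scavia}.
\begin{proposition} \label{prop:tame}
  Let $A$ be a tame finitely generated algebra over an algebraically closed field $k$. Let $d$ be the least dimension in
  which $A$ has infinitely many isomorphism classes of modules, or $d = \infty$ if there is none. Then
  \begin{equation*}
    r_A(n) = \lfloor n/d \rfloor
  \end{equation*}
  for all $n$. In particular, $a_1(A)$ exists and equals $1/d$.
\end{proposition}
\begin{proof}
  Tameness enters through the following fact; see the proof of \cite[Proposition 5.2]{scavia}. If $K \supseteq k$ is
  algebraically closed, then every indecomposable $A_K$-module is defined over a subfield of transcendence degree at
  most $1$ over $k$. Those of dimension $m < d$ are even defined over $k$, since $\Rep_A(m)$ is a finite union of orbits.
  Decomposing over an algebraic closure, we get $\trdeg_k k(M) \leq \lfloor n/d \rfloor$ whenever $\dim M \leq n$.

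  This bound is attained. Indeed, if $d < \infty$, then \eqref{eq:inertia} shows that $\Rep_{A[t]}(d)$ has an irreducible
  component $Y$ of dimension at least $d^2 + 1$. It is stable under adding scalars to $t$. So the tuples on which the
  spectra of $t$ are pairwise disjoint form a dense open subset $U \subseteq Y^j$. The direct sum morphism
  $\GL_{jd} \times^{\GL_d^j} U \to \Rep_{A[t]}(jd)$ has finite fibers. Hence $\sigma_{A[t]}(jd) \geq j$, and
  Proposition \ref{prop:compare} applies.

  It remains to show that every module is defined over its field of moduli. Let $F \supseteq k$ be a field, let $E$ be an
  indecomposable $A_F$-module, and let $\delta$ be the degree of the division algebra $D := \End(E)/\rad \End(E)$ over
  its center. By Corollary \ref{cor:descent}, it suffices to prove $\delta = 1$.

  Let $L$ be the separable closure of $F$ in the center of $D$. The semisimple quotient of $\End(E_L)$ is
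  $D \otimes_F L$, which has the $L$-algebra $D$ as a factor. So $E_L$ has an indecomposable summand $E'$ with
  $\End(E')/\rad \End(E') \cong D$ over $L$. Since the center of $D$ is purely inseparable over $L$, we have
  $E'_{\bar L} \cong N^{\oplus \delta}$ with $N$ indecomposable. Therefore $F_0 := k(E')$ has transcendence degree at most
  $1$ over $k$.

  By Tsen's theorem, all finite-dimensional division algebras over $F_0$ are commutative. Corollary \ref{cor:descent}
  gives $E' \cong V_L$ for an $A_{F_0}$-module $V$, which must be indecomposable. Then $\End(V)/\rad \End(V)$ is a field.
  So the semisimple quotient $D$ of $\End(V) \otimes_{F_0} L$ is commutative, as required.
\end{proof}

\begin{theorem} \label{thm:main}
  Let $k$ be any field. Let $A$ be a $k$-algebra which is a finitely generated module over a finitely generated central
  subalgebra; for example, let $A$ be finite-dimensional. Then the limit
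  \begin{equation*}
    a_2(A) = \lim_{n \to \infty} \frac{r_A(n)}{n^2}
  \end{equation*}
  exists. It is invariant under extension of $k$, and it is positive if $A_{\bar k}$ is wild.
\end{theorem}
\begin{proof}
  By Proposition \ref{prop:compare}, the function $r_A(n)$ differs by at most $n$ from $\sigma_{A[t]}(n)$, and the latter
  is invariant under extension of $k$. If $A_{\bar k}$ has type $(b, r)$, then $A_{\bar k}[t]$ has type $(b, r+1)$.
  So the limit exists by Theorem \ref{thm:central}. If $A_{\bar k}$ is wild, then $r_A(n) \geq cn^2 - 1$ for some
  $c > 0$, by \cite[Proposition 5.4]{scavia}.
\end{proof}

Geiss \cite{geiss} proved that degenerations of wild finite-dimensional algebras are wild. The limit just obtained
gives a numerical version of this. Let $k$ be algebraically closed, and let $\Alg_b$ be the variety of algebra
structures on $k^b$.
\begin{corollary} \label{cor:semicontinuous}
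  For every real number $c$, the set of algebras $A \in \Alg_b(k)$ with $a_2(A) \geq c$ is Zariski closed.
\end{corollary}
\begin{proof}
  Lemma \ref{lem:quot} gives $\dim \Rep_B(m) = \dim \Quot_B(m, m)$. As Quot schemes form projective families, this number
  is upper semicontinuous in $B$. So the infimum $\gamma(\{B\})$ in \eqref{eq:gamma} is upper semicontinuous, too.

  The algebras $A[t]/((t - \lambda)^q)$ are all isomorphic to $A[t]/(t^q)$. Hence Corollary \ref{cor:sigma} and
  \eqref{eq:sandwich} show that
  \begin{equation*}
    0 \leq a_2(A) - \max \big( 0, \gamma(\{A[t]/(t^q)\}) - 1 \big) \leq (b+1)/q
  \end{equation*}
  for all $q \geq 1$. Thus $a_2$ is a uniform limit of upper semicontinuous functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ber} D.~Benson and Z.~Reichstein,
\emph{Fields of definition for representations of associative algebras},
Proc. Edinb. Math. Soc. \textbf{62} (2019), 291--304.

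\bibitem{bb} A.~Bia\l ynicki-Birula,
\emph{Some theorems on actions of algebraic groups},
Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{bdh} I.~Biswas, A.~Dhillon and N.~Hoffmann,
\emph{On the essential dimension of coherent sheaves},
J. Reine Angew. Math. \textbf{735} (2018), 265--285.

\bibitem{br} J.~Buhler and Z.~Reichstein,
\emph{On the essential dimension of a finite group},
Compositio Math. \textbf{106} (1997), 159--179.

\bibitem{geiss} C.~Geiss,
\emph{On degenerations of tame and wild algebras},
Arch. Math. \textbf{64} (1995), 11--16.

\bibitem{karpenko} N.~Karpenko,
\emph{Upper motives of algebraic groups and incompressibility of Severi-Brauer varieties},
J. Reine Angew. Math. \textbf{677} (2013), 179--198.

\bibitem{kr} N.~Karpenko and Z.~Reichstein,
\emph{A numerical invariant for linear representations of finite groups},
with an appendix by J.~Pevtsova and Z.~Reichstein, Comment. Math. Helv. \textbf{90} (2015), 667--701.

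\bibitem{kns} G.~Katona, T.~Nemetz and M.~Simonovits,
\emph{On a problem of Tur\'an in the theory of graphs},
Mat. Lapok \textbf{15} (1964), 228--238.

\bibitem{ms} E.~Miller and B.~Sturmfels,
\emph{Combinatorial commutative algebra},
Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{mt} T.~Motzkin and O.~Taussky,
\emph{Pairs of matrices with property L. II},
Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{scavia} F.~Scavia,
\emph{Essential dimension of representations of algebras},
Comment. Math. Helv. \textbf{95} (2020), 661--702. Numbering as in arXiv:1804.00642.

\end{thebibliography}

\end{document}
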